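\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Hirzebruch--Zagier series on arithmetic progressions: a complete list of class number identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every discriminant $m>0$, Williams corrected the sums $\sum_r H(4n-mr^2)$ to the coefficients of one component of a vector-valued Hirzebruch--Zagier series. We find every $m$ and every reduced arithmetic progression on which these coefficients are proportional to a twisted divisor sum. Exactly $31$ values of $m$ occur, the largest being $384$. For the uncorrected sums exactly $22$ values occur, the largest being $192$. On all other reduced progressions the cuspidal part is $\Omega_\pm(\sqrt n)$. We also bound explicitly the $m$ for which any component of the series satisfies such an identity.
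\end{abstract}

\maketitle

\section{Introduction}

The \textbf{Hurwitz class number} $H(n)$ counts the classes of positive definite binary quadratic forms of discriminant $-n$, where multiples of $x^2+y^2$ and $x^2+xy+y^2$ have weight $1/2$ and $1/3$. We put $H(0)=-1/12$ and $H(n)=0$ for $n<0$. This note compares the two functions
$$S_m(n)=\sum_{r\in\Z}H(4n-mr^2),\qquad \sigma_1(n,\chi_m)=\sum_{d\mid n}d\,\chi_m(n/d),\qquad \chi_m=\Big(\frac{m}{\cdot}\Big).$$
Since $S_m=S_{4m}$ for $m\equiv2,3\ (4)$, we always assume $m\equiv 0,1\ (4)$.

The Kronecker--Hurwitz relation evaluates $S_1(n)$, and Hirzebruch and Zagier \cite{HZ} related $S_m(n)$ to modular forms for prime $m$. Williams \cite{W} proved for all $m$ that $S_m(n)$, plus an elementary correction, is the coefficient of $q^n\mathfrak e_0$ in the sum of an Eisenstein series and a cusp form. This gives an identity wherever the cusp form drops out. He showed that it vanishes for $m\le21$ and $m=25$, and found progressions on which it drops out for $m=24,28,32,40$. He left open which other $m$ admit identities, and remarked that there seem to be none for $m=44$ or for most large $m$ \cite[Remark 3]{W}.

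Square $m$ lead to the sums $\sum_{r\equiv a\,(f)}H(4n-r^2)$. These were studied for $f=2,3,5,7$ in \cite{six,BK2} and for $f=6,8$ in \cite{Zi}, and forms with complex multiplication appear for $f=6,7,8$. Kane, Pujahari and Yang \cite{KPY} proved that their cuspidal part is \emph{identically} zero exactly when $f\le5$ or $(a,f)=(\pm2,8)$. Generalizations to polynomial weights and to binary forms can be found in \cite{M,ORR,BGKMY}.

We answer Williams's question for all \textbf{reduced progressions} $n\equiv a\ (M)$, that is, those with $\gcd(a,M)=1$. The modulus $M$ is arbitrary. The corrected sum is proportional to $\sigma_1(n,\chi_m)$ on some reduced progression if and only if $m\le21$ or
$$m\in\{24,25,28,32,33,36,40,45,48,49,60,64,69,81,92,96,128,192,256,384\}.$$
Theorem \ref{main} gives all the progressions and all the constants. We have not found the cases $m=33$, $45$, $48$, $60$, $69$, $81$, $92$, $96$, $128$, $192$, $256$, $384$ in the literature. Three examples are
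\begin{align*}
\sum_{r\in\Z}H(4n-45r^2)&=\tfrac12\sigma_1(n,\chi_5), && n\equiv1,4\ (15),\\
\sum_{r\in\Z}H(4n-15r^2)&=\tfrac16\sigma_1(n,\chi_{60}), && n\equiv13,37\ (60),\\
\sum_{r\in\Z}H(4n-192r^2)&=\tfrac13\sigma_1(n,\chi_{12}), && n\equiv11\ (24).
\end{align*}
Without the condition $\gcd(a,M)=1$, infinitely many $m$ occur (Remark \ref{nonred}).

The proof first shows that an identity on one progression extends to a whole genus class. Its constant is then an explicit rational number of size roughly $m^{-1/2}$, and congruences for class numbers bound its denominator. This leaves a finite list, short enough to check by hand. In the last section the same idea gives an explicit bound on $m$ for all components of the series. We do not list the identities for the components other than $\mathfrak e_0$.

\section{Background}

Write $m=Df^2$, where $D$ is a fundamental discriminant or $1$, and abbreviate $\sigma(n)=\sigma_1(n,\chi_m)$. The letters $p,\ell$ denote primes. Let $Q$ be the form $x^2+xy-\frac{m-1}4y^2$ or $x^2-\frac m4y^2$, according to the parity of $m$. Let $A$ be its discriminant group, and let $\beta\in A$ be the element with $Q(\beta)\equiv-1/m$ chosen in \cite{W}. For $\gamma\in A$ and positive $n\in\Z-Q(\gamma)$ put
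\begin{equation}\label{h}
h_m(n,\gamma)=\sum_r H(4n-mr^2)+\frac14\sum_{mr^2-s^2=4n}\big(\sqrt m\,|r|-|s|\big),
\end{equation}
where $r\in\Z-\langle\gamma,\beta\rangle$ and $s\in\Z$. By \cite[\S\S3--4]{W} and \cite{W2}, the numbers $-12h_m(n,\gamma)$ are the coefficients of the \textbf{Hirzebruch--Zagier series} $Q_{2,1/m,\beta}$. This series differs from the Eisenstein series $E_2$ by a cusp form of weight two for the Weil representation $\rho$ of $Q$. The coefficient formula for $E_2$ (\cite{BK}, \cite[\S3]{W3}) therefore gives
\begin{equation}\label{dec}
h_m(n,\gamma)=\frac{\pi^2n}{3\sqrt m}\prod_p\delta_p(n,\gamma)+b(n,\gamma),
\end{equation}
where $G=\sum b(n,\gamma)q^n\mathfrak e_\gamma$ is a cusp form and
$$\delta_p(n,\gamma)=\Big(1-\frac1p\Big)\sum_{i\ge0}\mathrm{vol}\{x\in\Z_p^2:\ Q(x+\gamma)+n\equiv0\ (p^i)\}.$$
For $p\nmid m$ this is $(1-\chi_m(p)p^{-2})\sum_{i=0}^{v_p(n)}\chi_m(p)^ip^{-i}$. We omit $\gamma$ when it is zero, and write $h_m(n)=S_m(n)+\lambda_m(n)$. The component $\sum b(n)q^n$ lies in $S_2(\Gamma_0(m),\chi_m)$.

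The group $\cG$ of \textbf{genus characters} consists of the $\chi_d$, with $d$ fundamental or $1$, for which $m/d$ is an integer congruent to $0$ or $1$ mod $4$. A \textbf{genus class} is the set of all positive integers prime to $m$ on which these characters take given values. The \textbf{norm class} $\cN$ is the class on which $\chi_d(-n)=1$ for all $\chi_d\in\cG$. The correction $\lambda_m$ vanishes on every other class.

Let $p\mid m$ and $p\nmid n$. The form $Q$ is a norm form and takes unit values on a set of volume $1-1/p$. These values are equidistributed on the common kernel of the genus characters of $p$-power conductor. So the $i$-th volume in $\delta_p(n)$ is $p^{-i}\sum\chi_d(-n)$, summed over $\chi_d\in\cG$ with $d\mid p^i$. It follows that $\delta_p(n)=1+\frac1p\big(\frac{-n}p\big)$ for odd $p$, and
$$\delta_2(n)=\begin{cases}1:& m\equiv4\ (16);\\ 1-\chi_{-4}(n)/4:& m\equiv12\ (16)\text{ or }m\equiv16\ (32);\\ 1\pm\chi_{\pm8}(n)/8:& m\equiv\pm8\ (32);\\ \frac34,\,1,\,\frac34,\,\frac32\ \text{ for }n\equiv1,3,5,7\ (8):& m\equiv0\ (32).\end{cases}$$
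For $n$ prime to $m$, equation \eqref{dec} becomes
\begin{equation}\label{c}
h_m(n)=c_m(n)\sigma(n)+b(n),\qquad c_m(n)=\frac{\pi^2}{3\sqrt m\,L(2,\chi_m)}\sum_{\chi_d\in\cG}\frac{\chi_d(n)}d.
\end{equation}
The number $c_m(n)>0$ depends only on the genus class of $n$. Put $\Lambda_D=-L(-1,\chi_D)=D^{3/2}L(2,\chi_D)/2\pi^2$, and let $D_p,f_p$ be the exact powers of $p$ dividing $D,f$. Then
\begin{equation}\label{w}
6c_m(n)=\frac1{\Lambda_D}\prod_{p\mid m}w_p,\qquad w_p=\frac{D_p}{f_p}\cdot\frac{\delta_p(n)}{1-\chi_D(p)p^{-2}}.
\end{equation}
Here $\Lambda_1=1/12$. For $D>1$ we have Siegel's formula $\Lambda_D=\frac15\sum_s\sigma_1\big(\frac{D-s^2}4\big)$, summed over $s\equiv D\ (2)$ with $s^2<D$ (see \cite{Za}). We call a genus class \textbf{Eisenstein} if $b(n)=0$ on all of it.

We also need finite formulas for the correction. If $m=f^2$, then $\lambda_m(n)$ is the sum of $\min(d,n/d)$ over the divisors $d$ of $n$ with $f\mid d+n/d$. Otherwise, let $\varepsilon=(t+u\sqrt m)/2>1$ be the least solution of $t^2-mu^2=4$, and put $\theta=(t+2)/u$. With $\mu,\mu'=(r\sqrt m\pm s)/2$ we have $\lambda_m(n)=\sum_{r>0,\,s}\min(\mu,\mu')$. The $\varepsilon$-orbit of a solution with $1\le\mu/\mu'<\varepsilon^2$ contributes $(\varepsilon\mu'+\mu)/(\varepsilon-1)=(\theta r-s)/2$. Pairing the orbits by $s\mapsto-s$ gives
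\begin{equation}\label{lam}
\lambda_m(n)=\sum_{\substack{mr^2-s^2=4n\\ r>0,\ 0\le s\le mr/\theta}}(\theta r-s),
\end{equation}
where terms with $s=0$ or $s=mr/\theta$ have weight $1/2$.

\section{From progressions to genus classes}

For a newform $g=\sum a_g(n)q^n$, let $g\otimes\psi$ be the newform attached to its twist by $\psi$. Let $\mathcal F$ be the set of weight two newforms of level dividing $m$ and character induced by $\chi_D$. There are constants $x_g$ with $b(n)=\sum_{g\in\mathcal F}x_ga_g(n)$ for all $n$ prime to $m$.

\begin{lem}\label{twist}
If $\psi$ is primitive and both $g$ and $g\otimes\psi$ lie in $\mathcal F$, then $\psi\in\cG$.
\end{lem}

\begin{proof}
The two forms have the same character, so $\psi^2=1$. Let $p^\nu$ exactly divide the conductor of $\psi$. We use the standard fact about twists (cf.\ \cite[\S3]{AL}) that if $p^{2\nu}$ does not divide the level of $g$ and $p^\nu$ does not divide the conductor of its character, then $p^{2\nu}$ divides the level of $g\otimes\psi$.

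This shows that $\psi$ is unramified outside $m$, that it is unramified at $2$ if $m\equiv4\ (16)$, and that its conductor is not divisible by $8$ if $m\equiv12\ (16)$ or $m\equiv16\ (32)$. These are the required conditions unless $8\,\|\,m$. In that case $g$ is at $2$ a principal series with one unramified character and one of conductor $8$. A twist by either of the two characters among $\chi_{-4},\chi_{\pm8}$ that are not in $\cG$ has level divisible by $32$, which is impossible.
\end{proof}

The next proof uses the familiar Rankin--Selberg argument for sign changes (compare \cite{Mu}).

\begin{prop}\label{spread}
Let $m\mid M$ and $\gcd(a,M)=1$, and suppose that the genus class of $a$ is not Eisenstein. Then along the primes $\ell\equiv a\ (M)$,
$$\liminf b(\ell)/\sqrt\ell<0<\limsup b(\ell)/\sqrt\ell.$$
\end{prop}

\begin{proof}
Collect the cusp form
$$\sum_n B(n)q^n=\frac1{\varphi(M)}\sum_{\psi\bmod M}\ \sum_{g\in\mathcal F}\overline{\psi(a)}\,x_g\cdot(g\otimes\psi)$$
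as $\sum y_ig_i$ with distinct newforms $g_i$. For $\ell\nmid M$ we have $B(\ell)=b(\ell)$ if $\ell\equiv a\ (M)$, and $B(\ell)=0$ otherwise. By Deligne's bound, $B(\ell)/\sqrt\ell$ is bounded. The behavior of $L(s,g_i)$ and $L(s,g_i\times\overline{g_k})$ at the edge of the critical strip gives, as $s\to1^+$,
$$\sum_\ell\frac{B(\ell)}{\sqrt\ell}\,\ell^{-s}=O(1),\qquad \sum_\ell\frac{|B(\ell)|^2}{\ell}\,\ell^{-s}=\Big(\sum_i|y_i|^2\Big)\log\frac1{s-1}+O(1).$$
If one of the claimed inequalities fails, the first estimate shows that $|B(\ell)|/\sqrt\ell$ has Dirichlet mean zero. The second then forces all $y_i=0$.

By Lemma \ref{twist}, the terms with $\psi\in\cG$ have no newform in common with the other terms, so their sum vanishes by itself. Its $n$-th coefficient, for $n$ prime to $m$, is $\varphi(M)^{-1}b(n)\sum_{\psi\in\cG}\psi(an)$. Hence the class of $a$ is Eisenstein, a contradiction.
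\end{proof}

\section{The denominator of the constant}

We use the following classical facts. The class number of primitive forms of discriminant $\Delta<0$ is odd exactly for $\Delta=-4,-8,-16,-p^i,-4p^i$, with $p\equiv3\ (4)$ and $i$ odd. In $H(4k)$ the last two types occur in pairs, so $H(4k)\in2\Z_2$ unless $k$ is a square or twice a square. Also $H(4k)=2H(k)$ for $k\equiv7\ (8)$, and $4\mid H(4\ell)$ for $\ell\equiv1\ (8)$.

Let $\cC$ be a genus class and let $\eta=\pm1$ be the value of $\chi_m$ on it. Suppose that $n\in\cC$ is a large prime or a product of two distinct large primes. From $S_m(n)=H(4n)+2\sum_{r>0}H(4n-mr^2)$ we see that $3S_m(n)\in\Z$, and we obtain three refinements.

\begin{enumerate}
\item[(a)] $S_m(n)\in\Z_3$ unless $4n=mr^2+3s^2$ is solvable. Solvability forces $(\frac{-3m}n)=1$, that is, $n\equiv\eta\ (3)$. If $3\nmid m$ it also forces $3\in\cC$, because $3n\equiv\frac14((3s)^2-mr^2)$ mod $m$.
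\item[(b)] $S_m(n)\in2\Z_2$ unless $4n=mr^2+4s^2$ is solvable. Solvability forces $n\equiv\eta\ (4)$, and for odd $m$ it also forces $1\in\cC$.
\item[(c)] If $4\mid m$ and $n\equiv-\eta\ (8)$, then $S_m(n)\equiv H(4n)$ mod $4\Z_2$. Indeed $(\frac{-m}n)=(\frac{-2m}n)=-1$, so $n-mr^2/4$ is never a square or twice a square.
\end{enumerate}

\begin{prop}\label{int}
Let $\cC$ be an Eisenstein class with constant $c$, and put $j=6c$.

(i) If $m$ is a square, then $2j\in\Z$, and $j\in\Z$ if $\cC\ne\cN$.

(ii) If $m$ is not a square, then either $j\in\Z$, or else $m$ is odd, $1\in\cC=\cN$ and $j\ge3$. Moreover $j\ge2$ if $3\nmid m$ or $m\equiv5\ (8)$, and $j\ge3$ if $m\equiv2\ (3)$.
\end{prop}

\begin{proof}
For nonsquare $m$ we have $c\,\sigma(n)=h_m(n)\ge H(4n)$ on $\cC$. Thus $j\ge3$ if $1\in\cC$, and $j\ge8/(3+\chi_m(3))$ if $3\in\cC$. So it suffices to prove the integrality claims and, for nonsquare $m$, the statements
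\begin{equation}\label{extra}
c\in\Z_3\ \text{ if }3\nmid m\text{ and }3\notin\cC;\qquad c\in\Z_2\ \text{ if }m\equiv5\ (8)\text{ and }1\notin\cC.
\end{equation}
The primes below exist by Dirichlet's theorem, since multiplying a residue by a square does not change its genus class.

\emph{Suppose $\cC\ne\cN$.} Then $c(\ell+\eta)=S_m(\ell)$ for $\ell\in\cC$. For $p\ge5$ choose $\ell$ with $p\nmid\ell+\eta$; this gives $c\in\Z_p$.

If we can choose $\ell\equiv\eta\ (3)$, as we can when $3\nmid m$, then $3c\in\Z_3$, and (a) gives the first part of \eqref{extra}. Otherwise choose $3\,\|\,\ell+\eta$, and (a) gives $3c\in\Z_3$.

If we can choose $\ell\equiv\eta\ (4)$, as we can when $m$ is odd, then $2c\in\Z_2$, and (b) gives the second part of \eqref{extra}. If we can choose $4\,\|\,\ell+\eta$, then (b) gives $2c\in\Z_2$. Otherwise choose $\ell\equiv\ell'\equiv-\eta\ (8)$ with $8\,\|\,\ell-\ell'$. Then $H(4\ell)\equiv H(4\ell')\ (4)$, so (c) gives $8c\in4\Z_2$. Hence $j\in\Z$.

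\emph{Suppose $\cC=\cN$ and $m$ is a square.} Take $\ell\equiv-x^2$ modulo a sufficiently divisible $M$, where $x$ is any unit. Then $\lambda_m(\ell)\in\{0,2\}$, and $S_m(\ell)\in2\Z$ by (a) and (b). So every unit has square $1$ modulo the denominator of $c/2$. This denominator therefore divides $24$, which means that $2j\in\Z$.

\emph{Suppose $\cC=\cN$ and $m$ is not a square.} Let $x$ be a unit modulo a sufficiently divisible $M$ with $\chi_m(x)=-1$. Take $n=\ell_1\ell_2$ with $\ell_1\equiv x$ and $\ell_2\equiv-x^{-1}$. Then $n\in\cN$, but $\lambda_m(n)=0$ because both primes are inert. Also
$$\sigma(n)=(\ell_1-1)(\ell_2-1)\equiv(1-x^2)/x\pmod M.$$
By (a) and (b) we have $S_m(n)\in2\Z$. If $4\mid m$, then (c) gives $S_m(n)\in4\Z$, since $H(4n)=2H(n)$ and $H(n)$ is even. The admissible $x$ generate $(\Z/M\Z)^\times$. As before we conclude that $2j\in\Z$, and that $j\in\Z$ if $4\mid m$.

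Now keep only the residues of $\ell_1,\ell_2$ modulo $m$. If $m$ is odd and $1\notin\cC$, take both primes $\equiv3\ (4)$; then (b) gives $4c\in2\Z_2$, so $j\in\Z$. If $3\nmid m$, take both primes $\equiv2\ (3)$; then (a) gives the first part of \eqref{extra}. Finally, let $m\equiv5\ (8)$ and $1\notin\cC$, and take $n=2\ell\in\cN$ with $\ell\equiv3\ (4)$. Then $\ell$ is inert and $\sigma(n)=\ell-1$. The equation in (b) is still unsolvable and $H(8\ell)$ is even, so $c\in\Z_2$.
\end{proof}

\section{The list of identities}

Every reduced progression contains one whose modulus is divisible by $m$, so we state the classification for those.

\begin{thm}\label{main}
For $m\le21$ and $m=25,32$, every genus class is Eisenstein, with constant given by \eqref{c}. The only other Eisenstein classes are the following. The entry $(n_0,c)$ means that $h_m(n)=c\,\sigma_1(n,\chi_m)$ on the genus class of $n_0$, and a star marks the norm class.
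$$\renewcommand{\arraystretch}{1.25}
\begin{array}{r|l||r|l}
m&(n_0,c)&m&(n_0,c)\\\hline
24&(5^*,1),\ (7,\frac12)&64&(3,\frac13),\ (7^*,\frac12)\\
28&(3^*,\frac56),\ (5,\frac12)&69&(5^*,\frac23),\ (7,\frac13)\\
33&(2^*,\frac23),\ (7,\frac13)&81&(2^*,\frac13)\\
36&(5^*,\frac23)&92&(7^*,\frac12)\\
40&(3,\frac13),\ (11,\frac12)&96&(5,\frac13),\ (7,\frac13),\ (13,\frac16),\ (23^*,\frac23)\\
45&(1,\frac12),\ (7,\frac13),\ (11^*,1)&128&(7^*,\frac12)\\
48&(5,\frac12),\ (11^*,\frac56)&192&(11,\frac13),\ (23^*,\frac12)\\
49&(3^*,\frac13)&256&(7^*,\frac14)\\
60&(11^*,\frac56),\ (13,\frac16),\ (17,\frac13),\ (29,\frac12)&384&(23^*,\frac13)
\end{array}$$
Moreover, let $m\mid M$ and $\gcd(a,M)=1$.

(i) The ratio $h_m(n)/\sigma_1(n,\chi_m)$ is constant on $n\equiv a\ (M)$ if and only if the class of $a$ is Eisenstein. Otherwise $h_m(\ell)-c_m(a)\sigma_1(\ell,\chi_m)=\Omega_\pm(\sqrt\ell)$ along the primes $\ell\equiv a\ (M)$.

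(ii) The ratio $S_m(n)/\sigma_1(n,\chi_m)$ is constant on $n\equiv a\ (M)$ if and only if the class of $a$ is Eisenstein and is not the norm class.
\end{thm}

Part (i) follows from \eqref{c}, the bound $b(\ell)=O(\sqrt\ell)$ and Proposition \ref{spread}. It implies (ii) outside $\cN$.

Suppose that $S_m/\sigma$ is constant on a progression in $\cN$. For prime $n=\ell$ the sum $\lambda_m(\ell)$ involves at most two orbits, so it is $O(\sqrt\ell)$. The constant is therefore $c_m(a)$, and $b=\lambda_m\ge0$ on the progression. By Proposition \ref{spread}, both vanish there. But $Q$ represents $-a$ modulo $M$ and is indefinite. So the progression contains a positive value $n$ of $-Q$, and then $\lambda_m(n)>0$. This contradiction proves (ii).

In the rest of this section we show that the listed classes are Eisenstein. Dimensions come from the formula of Cohen and Oesterl\'e \cite{CO}. In particular $S_2(\Gamma_0(m),\chi_m)=0$ for $m\le21$ and $m=25,32$.

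We recall some facts on complex multiplication (see \cite[\S\S3--4]{Ri}). Let $K$ be imaginary quadratic of discriminant $-\Delta<-4$, and let $\phi$ be an odd primitive character of $(\mathcal O_K/\mathfrak f)^\times$. There are $h_K$ Hecke characters $\Psi$ with $\Psi((\alpha))=\phi(\alpha)\alpha$. They give distinct newforms of weight two, level $\Delta N(\mathfrak f)$ and character $\chi_{-\Delta}\phi|_\Z$. Their coefficients vanish when $\chi_{-\Delta}(n)=-1$. They do not vanish at split primes away from the level, since $\Psi(\mathfrak l)$ and $\Psi(\overline{\mathfrak l})$ generate different ideals. A weight two newform is fixed by at most one nontrivial twist, and only if it comes from a Hecke character of the corresponding imaginary quadratic field.

Taking $\mathcal O_K/\mathfrak f\cong\Z/k\Z$ and $\phi=\chi_{-k}$ gives the following numbers of newforms.
$$\begin{array}{l|cccccccc}
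m&24&28&33&45&49&60&69&92\\\hline
(\Delta,k)&(8,3)&(7,4)&(11,3)&(15,3)&(7,7)&(15,4),\,(20,3)&(23,3)&(23,4)\\
\text{forms}&2&2&2&2&1&4+4&6&6\\
\dim S_2&2&2&2&2&1&8&6&10
\end{array}$$
This settles $m=24,28,33,49,69$. It also settles the classes of $7$ and $11$ for $m=45$, and of $11$ and $13$ for $m=60$.

For fundamental $m$, twisting by $\cG$ permutes $\mathcal F$ \cite{AL}. If all forms contributing to a class $\cC$ are twists of one form $g$ by $\cG$, then $b(n)=x_\cC\,a_g(n)$ on $\cC$ for some constant $x_\cC$. It is then enough to find one $n\in\cC$ with $b(n)=0$ and $a_g(n)\ne0$.

\smallskip\noindent(1) $m=45$. The two newforms are $g$ and $\overline g=g\otimes\chi_5$, and $b(1)=\frac12-\frac12=0$.

\smallskip\noindent(2) $m=60$. Each family of four forms is one $\cG$-orbit. Only $\Delta=15$ contributes to the class of $17$, and only $\Delta=20$ to the class of $29$. These primes split in the respective fields, and $b(17)=6-\frac{18}3=0$, $b(29)=14-\frac{28}2=0$.

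\smallskip\noindent(3) $m=40$. The space has dimension $4$ and all genus characters are even, so $\mathcal F$ is one orbit. From $b(33)=16-\frac37\cdot40\ne0$ we get $a_g(3)a_g(11)\ne0$. Also $b(3)=\frac43-\frac43=0$ and $b(11)=5-\frac{10}2=0$.

\smallskip\noindent(4) $m=92$. At most four newforms lack complex multiplication by $\Q(\sqrt{-23})$. None has it by $\Q(i)$, which has no ideal of norm $23$. So at most one orbit contributes when $\chi_{-23}(n)=-1$. From $b(21)=4-\frac3{10}\cdot16\ne0$ we get $a_g(7)\neq0$. By \eqref{lam} with $\theta=10$, we have $b(7)=(2+2)-\frac82=0$.

\smallskip
For the remaining $m$ we use the valence formula. If $E\mid24$, restricting $\sum b(n)q^n$ to residue classes mod $E$ gives a form in $S_2(\Gamma_0(N),\chi_m)$ with $N=\mathrm{lcm}(m,E^2,ED)$. To see this, conjugate by $\tau\mapsto\tau+1/E$ and use that the diagonal entries of a matrix in $\Gamma_0(N)$ are congruent mod $E$. In each case below $N\mid(d-1)^2$ implies $D\mid d-1$, so the character is trivial on parabolic elements. A nonzero cusp form then has order at least $1$ at each cusp, and so its order at $\infty$ is at most
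$$R=\tfrac16[SL_2(\Z):\Gamma_0(N)]-\#\{\text{cusps}\}+1.$$
The last column lists $h_m(n)$, computed from \eqref{h} and \eqref{lam}, for the $n\le R$ in the given classes, in increasing order of $n$.
$$\begin{array}{r|l|r|r|r|l}
m&n&N&R&\theta&h_m(n)\\\hline
36&5\ (6)&36&1&&\text{none}\\
48&5\ (6)&144&25&8&2,10,8,20\\
64&3\ (4)&64&5&&4/3\\
81&2\ (3)&81&7&&1,2\\
96&5,7\ (8)&192&41&12&2,2,2,10,4,16,10,10,6,16\\
128&7\ (8)&128&17&12&4,4\\
192&11\ (12)&576&145&16&4,12,8,24,20,36,28,36,36,48,44,84\\
256&7\ (8)&256&41&&2,6,6,8,14\\
384&23\ (24)&1152&321&20&8,16,24,40,32,40,56,64,88,80,88,80,104
\end{array}$$
Every value equals the main term of \eqref{dec}. For $m=96$ and $n=15,21,39$, that term is computed with $\delta_3(n)=1+\frac19\big(\frac{-n/3}3\big)$. Hence the restricted forms vanish, and all the listed classes are Eisenstein.

\section{Completeness of the list}

Let $\cC$ be an Eisenstein class, and let $j=6c$ as before. Suppose first that $D>1$. The Euler product and $\prod_p(1+p^{-2})=15/\pi^2$ give
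\begin{equation}\label{J}
J_D:=\frac1{\Lambda_D}\prod_{p\mid D}(D_p+1)=\frac{30}{\sqrt D}\prod_{p\mid D}\frac{1+D_p^{-1}}{1+p^{-2}}\prod_{\chi_D(p)=1}\frac{p^2-1}{p^2+1}.
\end{equation}
In \eqref{w} we have $w_p\le D_p+1$ for $p\mid D$. For $p\mid f$ with $p\nmid D$ we have $w_2\le2/3$ and, for odd $p$, $w_p\le1/\varphi(f_p)$. Moreover $w_p\le2/5$ if $p\in\{2,3\}$ is inert. So $j\le J_D$, and Proposition \ref{int} implies
$$J_D\ge1;\qquad J_D\ge2\ \text{ if }D\equiv5\ (8)\text{ or }D\equiv1\ (3);\qquad J_D\ge\tfrac52\ \text{ if }D\equiv2\ (3).$$
Dropping the last product in \eqref{J} shows that $D<2600$. Keeping its factors with $p\le7$ leaves $79$ discriminants. We list them as $D:\Lambda_D$, with $\Lambda_D$ computed by Siegel's formula.
{\small
$$\begin{array}{llllllll}
5:2/5&8:1&12:2&13:2&17:4&21:4&24:6&28:8\\
29:6&33:12&37:10&40:14&41:16&44:14&53:14&56:20\\
57:28&60:24&61:22&65:32&69:24&76:38&77:24&85:36\\
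88:46&92:40&93:36&101:38&104:50&105:72&109:54&120:68\\
124:80&129:100&133:68&140:76&141:72&156:104&165:88&168:108\\
177:156&201:196&204:156&213:120&220:184&237:140&249:276&264:224\\
273:296&285:192&312:276&321:396&345:440&348:312&357:264&393:516\\
408:412&417:564&444:488&456:528&465:672&492:540&552:616&636:840\\
696:956&732:984&744:1092&780:1080&840:1240&876:1384&888:1260&924:1488\\
1020:1600&1032:1584&1068:1740&1212:2088&1308:2232&1320:2472&1560:3088&
\end{array}$$}

For each $D$, the condition $j\ge1$ leaves only a few $f$, and we apply Proposition \ref{int}(ii) to the values of \eqref{w}. Most $D$ are excluded because a prime power in $\Lambda_D$ cannot cancel. For example, $J_{44}=30/7$, so only $2,3,5$ can divide $f$, and no $w_p$ has numerator divisible by $7$.

As an example with several survivors, take $D=24$. For $f_2=1,2,4,8$ the factor $w_2$ lies in $\{9,7\}$, $\{3,4,6\}$, $\{\frac32,2,3\}$, $\{\frac34,1,\frac32\}$ respectively. Also $f_3w_3\in\{2,4\}$, and $w_5\in\{\frac14,\frac16\}$ if $f_5=5$. So $j$ can be a positive integer only for $f=1,2,3,4,5,8,10$.

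Now let $D=1$, so that $j=12\prod w_p$, and let $f'$ be the odd part of $f$. For the norm class, $2j\varphi(f')$ equals $24,16,10,6,3$ when $f_2=1,2,4,8,16$, and is not an integer for larger $f_2$. Proposition \ref{int}(i) leaves $f\le10$ and
$$f=12,13,15,16,21,24,30,34,35,39,44,45,56,72.$$
For the other classes it leaves $f\le6$ and $f=8,9,11,14,15,16,24$.

The three lists below contain every class that passes the tests of Proposition \ref{int} but does not appear in Theorem \ref{main}. The symbol $m(n)$ denotes the class of $n$ for the discriminant $m$.

\smallskip\noindent(1) In the following cases $c_m(n)\sigma(n)<H(4n)\le h_m(n)$:
\begin{quote}\raggedright
36(1), 45(2), 77(2), 77(6), 81(1), 85(2), 96(1), 100(1), 105(1), 105(11), 108(1), 108(5), 109(2), 117(2), 121(1), 168(1), 169(1), 189(2), 192(19), 196(1), 216(7), 225(2), 225(11), 240(17), 256(3), 336(19), 369(11), 384(5), 384(7), 384(17), 432(5), 441(5), 525(26), 528(17), 540(29), 552(29), 576(11), 600(23), 720(23), 768(11), 900(11), 960(11), 960(23), 1032(71), 1104(11), 1116(11), 1140(29), 1156(1), 1225(6), 1452(35), 1500(11), 1521(14), 1536(23), 1728(23), 1936(7), 2025(11), 2112(95), 2400(71), 3136(31), 5184(23).
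\end{quote}

\noindent(2) In the following cases $c_m(n)\sigma(n)=H(4n)$, but $mr^2-4n$ is a square for $r=1$ or $2$, so that $h_m(n)>H(4n)$:
\begin{quote}
68(1), 85(1), 124(3), 125(1), 216(5), 261(5), 405(11), 576(23).
\end{quote}

\noindent(3) In the last eight cases we compute both sides:
$$\begin{array}{l|cccccccc}
m(n)&29(1)&37(1)&53(1)&96(17)&144(11)&168(23)&336(47)&360(53)\\\hline
h_m(n)&9/10&2/3&11/14&4&6&6&40/3&6\\
c_m(n)\sigma(n)&5/6&19/30&9/14&16/3&5&22/3&16&9
\end{array}$$

In every case $b(n)\ne0$, so none of these classes is Eisenstein. This completes the proof of Theorem \ref{main}. \qed

\begin{rem}
Williams showed that $Q_{2,1/m,\beta}=E_2$ for $m\le21$ and $m=25$, and that this fails for $m=32$. By Theorem \ref{main} it fails for every other $m$ as well.
\end{rem}

\begin{rem}\label{nonred}
The condition $\gcd(a,M)=1$ cannot be dropped. For $n\equiv1\ (4)$ we have $H(4^{k+1}n)=(2^{k+1}-1)H(4n)$. So the case $m=32$ gives, for every $k\ge0$,
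$$S_{32\cdot4^k}(n)=\frac{2^{k+1}-1}{2\cdot4^k}\,\sigma_1(n,\chi_8),\qquad n\equiv4^k\ (4^{k+1}).$$
Non-reduced progressions also detect the vanishing of single Hecke eigenvalues. For $m=29$ we have $\mathcal F=\{g,g\otimes\chi_{29}\}$ and $b(19)=14-\frac79\cdot18=0$. The class of $19$ is not Eisenstein, so $a_g(19)=0$. Therefore $b(n)=0$ whenever $19\,\|\,n$ and $29\nmid n$.
\end{rem}

\section{The other components}

The components $\mathfrak e_\gamma$ with $\gamma\ne0$ contain class number sums in which $r$ runs over a coset of $\Z$. They include all the sums $\sum_{r\equiv a\,(f)}H(4n-r^2)$. Here too only finitely many $m$ admit an identity.

\begin{thm}
Let $\gamma\in A$, and let $e$ be the denominator of $Q(\gamma)$. Suppose that $h_m(k/e,\gamma)/\sigma_1(k,\chi_m)$ is constant as $k$ runs through a reduced progression on which $k/e\in\Z-Q(\gamma)$. Then $me<1.2\cdot10^7$.
\end{thm}

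\begin{proof}
We may assume that the progression is $k\equiv a\ (M)$ with $24m\mid M$. Scaling by $u\in\Z_p^\times$ shows that $\delta_p(u^2n,u\gamma)=\delta_p(n,\gamma)$. So for every unit $u$ mod $M$ and every $k\equiv u^2a\ (M)$, the main term of $h_m(k/e,u\gamma)$ in \eqref{dec} is $c\,\sigma(k)$, with the same constant
$$c=\frac{\pi^2}{3e\sqrt m\,L(2,\chi_m)}\prod_{p\mid m}\delta_p(a/e,\gamma)>0.$$
A monic quadratic polynomial over $\Z_p$ has mean valuation at most $2/(p-1)$. Hence $\delta_p\le1+1/p$, and
\begin{equation}\label{up}
c\le\frac5{e\sqrt m}\prod_{p\mid m}\frac{p^2+p}{p^2+1}.
\end{equation}
By Deligne's bound the constant ratio is $c$, so $b(k/e,\gamma)=0$ for $k\equiv a\ (M)$.

We extend this to square classes by an argument due to Radu \cite{Ra} (see also \cite{Rau}). Write $T^x$ for translation by $x$, and put
$$P_{\gamma,a}=\sum_{\nu\bmod M}\exp(-2\pi ia\nu/M)\,G_\gamma|T^{e\nu/M}=M\sum_{k\equiv a\,(M)}b(k/e,\gamma)q^{k/e}.$$
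Choose $V\in SL_2(\Z)$ congruent to $\mathrm{diag}(u,u^{-1})$ mod $M^3$, and let $d$ be its lower right entry. For $x\in\frac1M\Z$ we have $T^xV=V'T^{d^2x}$ with $V'\in SL_2(\Z)$ and $V'\equiv V\ (m)$. By \cite[Remark 1]{W} we have $G_\gamma|_2V'=\chi_m(u)G_{u\gamma}$. Thus $P_{u\gamma,u^2a}=\pm P_{\gamma,a}|_2V=0$, and
$$h_m(k/e,u\gamma)=c\,\sigma(k)\qquad\text{whenever }k\equiv u^2a\ (M).$$
We apply this when $k$ is a large prime or a product of two distinct large primes. The first sum in \eqref{h} then lies in $\frac16\Z$.

Suppose that $m$ is not a square. The second sum in \eqref{h} is empty if $k$ has an inert prime factor. If $\chi_m(a)=-1$, take $k=\ell$; the greatest common divisor of the resulting numbers $\ell-1$ divides $24$. If $\chi_m(a)=1$, take $k=\ell_1\ell_2$ with both primes inert. We may negate both residues mod $M$, and multiply either one by a square. So we can arrange, separately, each of the following:
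\begin{itemize}
\item $\ell_1,\ell_2\not\equiv1\ (p)$, for a given $p\ge5$;
\item $\ell_1\equiv2\ (3)$ and $\ell_2\not\equiv1\ (9)$;
\item $\ell_1\equiv3\ (4)$ and $\ell_2\not\equiv1\ (16)$.
\end{itemize}
The greatest common divisor of the numbers $(\ell_1-1)(\ell_2-1)$ therefore divides $48$. In both cases $288c\in\Z$.

Suppose that $m=f^2$, and take $k=\ell$. If $mr^2-s^2=4k/e$, then the rational numbers $(fr\pm s)/2$ differ by an integer and have product $k/e$. So $e$ is a square and both have denominator $\sqrt e$. Thus the second sum in \eqref{h} is empty if $e$ is not a square, and lies in $e^{-1/2}\Z$ otherwise. The greatest common divisor of the numbers $\ell+1$ divides $24$, so $c\ge1/(144\sqrt e)$.

In all cases $c\ge1/(288\sqrt e)$, and \eqref{up} gives
$$\sqrt{me}\le1440\prod_{p\mid m}\frac{p^2+p}{p^2+1}.$$
This is false if $m$ has nine or more distinct prime factors. Otherwise the product is less than $2.4$, and $me<3456^2<1.2\cdot10^7$.
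\end{proof}

\end{document}
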